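\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\claim}[1]{\medskip\noindent{\it Claim} #1.}

\title{Rooted Minors of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $H$, let $f(H)$ be the least connectivity that forces an $H$-minor in which every branch set contains its own prescribed root. Du, Li and Yu proved that $f(C_5)\le 10$. We determine $f(H)$ asymptotically on every proper minor-closed class: if $H$ has $t$ vertices, at least one edge, and vertex cover number $\tau$, then $f(H)=t+\tau+o(t)$. In particular, $f(C_k)=(3/2+o(1))k$, and connectivity $(7/4+o(1))t$ forces every planar graph on $t$ vertices as a rooted minor, which is best possible. We also show that the term $\tau$ is needed only for small host graphs: connectivity $(1+\eps)t$ suffices once the host has at least $Ct$ vertices, where $C$ depends only on $\eps$ and the class.
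\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$ and $A\subseteq V(G)$, let $N_G(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and let $N_G[A]=A\cup N_G(A)$. We write $e_G(A,B)$ for the number of edges between disjoint sets $A$ and $B$, and $d_G(v)$ for the degree of $v$. Subscripts are omitted when the graph is clear. The \emph{density} of $G$ is $|E(G)|/|V(G)|$, and $\tau(G)$ is the minimum size of a vertex cover of $G$.

Let $H$ be a graph with $V(H)\subseteq V(G)$. A \emph{rooted $H$-minor} in $G$ is a family of disjoint connected sets $B_x\ni x$, $x\in V(H)$, called \emph{branch sets}, such that $e_G(B_x,B_y)>0$ whenever $xy\in E(H)$. The graph $G$ is \emph{$H$-minor-linked} if it has a rooted $H$-minor for every identification of the vertices of $H$ with distinct vertices of $G$. Let $f(H)$ be the least $\kappa$ such that every $\kappa$-connected graph on at least $|V(H)|$ vertices is $H$-minor-linked.

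Rooted minors with four roots were described by Robertson, Seymour and Thomas \cite{RST} in their work on Hadwiger's conjecture; see also \cite{FW}. For general $H$ on $t$ vertices, Wollan \cite{Wo} proved that if density $c\ge1$ forces an $H$-minor, then every $t$-connected graph of density at least $9c+26833t$ is $H$-minor-linked. Being $kK_2$-minor-linked is the same as being $k$-linked. After the work of Larman and Mani \cite{LM} and Jung \cite{Ju}, the first linear bound on $f(kK_2)$ was found by Bollob\'as and Thomason \cite{BT}, and Thomas and Wollan \cite{TW} showed that $f(kK_2)\le 10k$.

Du, Li and Yu \cite{DLY} considered cycles, for which the linkage theorem gives the bound $10k$, and proved that $f(C_5)\le10$. Dvo\v{r}\'ak \cite{Dv} then found the extremal function for rooted $K_5$-minors, which gives $f(C_5)\le f(K_5)\le 8$. For \emph{unrooted} minors of large sparse graphs, asymptotically sharp degree conditions are known in many cases \cite{HKL,HNW,NT}. In this paper we determine the rooted threshold asymptotically, for cycles and for a wide range of other graphs.

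A class $\mathcal F$ of graphs is \emph{separable} if it is closed under taking subgraphs and
\begin{itemize}
\item[(S1)] there is $\Delta$ such that every graph in $\mathcal F$ has density at most $\Delta$, and
\item[(S2)] for every $\xi>0$ there is $c$ such that every $H\in\mathcal F$ has a set of at most $\xi|V(H)|$ vertices whose deletion leaves only components with at most $c$ vertices.
\end{itemize}
Every proper minor-closed class is separable, by \cite{Ma68} and repeated use of the separator theorem of \cite{AST}.

\begin{theorem}\label{thm:f}
Let $\mathcal F$ be a separable class. If $H\in\mathcal F$ has $t$ vertices and at least one edge, then $f(H)=t+\tau(H)+o(t)$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(1)] $f(C_k)=(3/2+o(1))k$.
\item[(2)] The maximum of $f(H)$ over planar graphs $H$ on $t$ vertices is $(7/4+o(1))t$.
\item[(3)] In a $(1+o(1))(k+r)$-connected graph, any two disjoint vertex sets of sizes $k$ and $r$ lie in disjoint connected subgraphs.
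\end{itemize}
\end{corollary}

For (2), the Four Color Theorem gives $\tau(H)\le 3t/4$, with equality for disjoint copies of $K_4$. For (3), let $H$ consist of two stars. The previous bound in (3) was $2(k+r-1)$, due to Du, Li, Xie and Yu \cite{DLXY} for $k=2$ and to Tang, Liu and Hong \cite{TLH} in general.

Theorem~\ref{thm:f} follows from a stronger statement, which separates the role of connectivity from that of degree.

\begin{theorem}\label{main}
For every separable class $\mathcal F$ and every $\eps>0$ there are $C$ and $t_0$ with the following property. Let $H\in\mathcal F$ have $t\ge t_0$ vertices, and let $G$ be a $(1+\eps)t$-connected graph. If
\begin{itemize}
\item[(1)] $G$ has minimum degree at least $(1+\eps)t+\tau(H)$, or
\item[(2)] $G$ has more than $Ct$ vertices,
\end{itemize}
then $G$ is $H$-minor-linked.
\end{theorem}

For example, when $k$ is large, connectivity $(2+\eps)k$ makes a graph $k$-linked as soon as its order exceeds a constant multiple of $k$.

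\medskip
\noindent\textit{Proof of Theorem \ref{thm:f} assuming Theorem \ref{main}.}
The upper bound is immediate. For the lower bound, fix $\xi>0$ and take $c\ge2$ from (S2). Let $H'$ be the graph left by the deletion in (S2) if it has an edge, and a single edge of $H$ otherwise. Then $\tau(H')\ge\max\{1,\tau(H)-\xi t\}$. Obtain $G$ from a complete graph on $V(H)$ and $\tau(H')-1$ further vertices by deleting $E(H')$. In a rooted $H$-minor, the roots whose branch sets are not singletons cover all edges of $H'$; so $G$ has no such minor. The components of the complement of $G$ have at most $c$ vertices, so $G$ is $(t+\tau(H')-1-c)$-connected. \qed

\medskip
With $H'$ a maximum matching, this construction gives $f(C_k)\ge\lfloor 3k/2\rfloor-2$. Our results are asymptotic, and we leave open whether equality holds for large $k$.

The proof of Theorem~\ref{main} has three stages. In Section~\ref{sec2} we show that a suitable dense minor on $O(t)$ vertices yields the rooted $H$-minor. In Section~\ref{sec3} we deduce that a large counterexample contains a set of $O(t)$ vertices with relatively few neighbors. In Section~\ref{sec4} we route the roots, in groups, to highly connected subgraphs inside this set. Throughout, $t$ is large in terms of all constants, and we omit rounding where it has no effect.

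\section{Small dense minors}\label{sec2}

Besides the theorems of Menger, Hall and K\H{o}nig, the max-flow min-cut theorem, and the concentration inequalities of Chernoff and McDiarmid, we use the following results.
\begin{itemize}
\item[(T1)] (Mader \cite{Ma72a}.) Every graph of density at least $2k$ has a $k$-connected subgraph.
\item[(T2)] Every $10(|V(H)|+|E(H)|)$-connected graph is $H$-minor-linked. This follows from \cite{TW}: choose a private neighbor of a root for each end of each edge of $H$, delete the roots, and link the chosen vertices in pairs.
\item[(T3)] (Alon, Seymour and Thomas \cite{AST}.) The vertices of an $n$-vertex graph with no $K_h$-minor can be partitioned into $A,B,T$ with $e(A,B)=0$, $|A|,|B|\le 2n/3$ and $|T|\le h^{3/2}n^{1/2}$.
\item[(T4)] (Norin, Postle and Song \cite{NPS}.) There is $C_0$ such that, for every $d'>0$, every graph of density $d\ge C_0$ has a minor of density at least $d'$, or a subgraph with at most $C_0d'^3/d^2$ vertices and density at least $d^2/(C_0d')$.
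\item[(T5)] (Kahn \cite{Ka}.) For all $r$ and $\delta>0$ there is $\delta'>0$ such that the following holds. Suppose a hypergraph with edges of size at most $r$ has nonnegative edge weights, with total weight at most $1$ at each vertex and at most $\delta'$ at each pair of vertices. Then it has a matching whose size is at least $1-\delta$ times the sum of all weights.
\item[(T6)] (Szemer\'edi's regularity lemma in degree form; see \cite{KSi}.) For $0<2\delta<\gamma<1$ there is $M$ such that every graph on $n\ge M$ vertices has a spanning subgraph $D$ and a vertex partition $V_0,V_1,\dots,V_r$ with $r\le M$, $|V_0|\le\delta n$ and $|V_1|=\dots=|V_r|$, satisfying the following. Every vertex is incident with at most $2\gamma n$ edges not in $D$. If $i,j\ge1$ and $D$ has an edge between $V_i$ and $V_j$, then $i\neq j$ and $e_D(A,B)\ge\gamma|A||B|/2$ for all $A\subseteq V_i$ and $B\subseteq V_j$ of size at least $\delta|V_i|$.
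\end{itemize}
In the setting of (T6), a set $A$ \emph{occupies} $V_i$ if $i\ge1$ and $|A\cap V_i|\ge\delta|V_i|$. For disjoint sets $A$ and $B$, at most $3\delta n$ vertices of $A\cup B$ lie in a part that their own set does not occupy.

For $X\subsetneq V(G)$, the pair $(G,X)$ is \emph{internally connected} if $|N(A)|\ge|X|$ for every nonempty $A\subseteq V(G)\sm X$. A pair $(G',X')$ is a \emph{reduction} of $(G,X)$ if $G'$ is a minor of $G$ in which the vertices of $X$ lie in the branch sets of distinct vertices of $X'$. We then identify each vertex of $X$ with the corresponding vertex of $X'$. A rooted $H$-minor in a reduction gives one in $G$.

The first lemma adapts an argument of Robertson and Seymour \cite{RS}; see also \cite{BT}.

\begin{lemma}\label{transfer}
Let $(G,X)$ be internally connected and let $Q$ be a minor of $G$. Suppose that some branch set of $Q$ avoids $X$, and that every vertex of $Q$ whose branch set avoids $X$ has degree greater than $|X|$. Then $(G,X)$ has an internally connected reduction $(G',X')$ with $|X'|=|X|$ such that $Y=V(G')\sm X'$ is a subset of $V(Q)$, $G'[Y]=Q[Y]$, and $d_{G'}(y)\ge d_Q(y)$ for all $y\in Y$. If $Q$ is a subgraph of $G$, then $G'$ is a subgraph of $Q$ and $Y\cap X=\emptyset$.
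\end{lemma}

\begin{proof}
Let $s=|X|$. We modify $G$, $X$ and the branch sets $B_y$ while preserving three properties, which hold at the start.
\begin{itemize}
\item[(i)] Either $B_y$ is nonempty, connected and disjoint from $X$ (call it \emph{free}), or every component of $G[B_y]$ meets $X$.
\item[(ii)] Some set is free. If $B_y$ is free and $yz\in E(Q)$, then $e(B_y,B_z)>0$.
\item[(iii)] $|N(A)|\ge s$ whenever $A\subseteq V(G)\sm X$ contains a free set.
\end{itemize}
At most $s$ sets meet $X$, so by (ii) there are always at least two free sets.

Suppose some $A\subsetneq V(G)\sm X$ contains a free set and $|N(A)|=s$. By (iii) and Menger's theorem, $G-A$ has $s$ disjoint paths from $X$ to $N(A)$. We pass to the reduction $(G[N[A]],N(A))$ and intersect every $B_y$ with $N[A]$. This preserves (i)--(iii).

Suppose there is no such $A$, and delete all edges inside $X$. If some edge lies inside a set $B_y$, contract it. This preserves (iii), since a violation would come from a set with exactly $s$ neighbors, including both ends of the edge. If some edge $e$ neither lies inside a set $B_y$ nor joins two sets that are adjacent in $Q$, delete it. A violation of (iii) could now come only from $V(G)\sm X$, with $e=xv$ the only edge at some $x\in X$. But then $V(G)\sm(X\cup\{v\})$ would have been a set $A$ as above.

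When no step applies, each free set is a single vertex and all other sets lie in $X$. No vertex $v\notin X$ is isolated, again by considering $V(G)\sm(X\cup\{v\})$. So every vertex outside $X$ is a free set, and the assertions follow from (ii) and (iii). If $Q$ is a subgraph, then no set $B_y$ ever spans an edge, so the final graph is a subgraph of $Q$.
\end{proof}

\begin{lemma}\label{dense}
Let $\mathcal F$ be separable, $0<\eps\le1$ and $C\ge1$, and let $H\in\mathcal F$ have $t$ vertices, where $t$ is sufficiently large. Let $G$ be $t$-connected, and let $Q$ be a minor of $G$ with at most $Ct$ vertices and minimum degree at least $(1+\eps)t$. Suppose that
\begin{itemize}
\item[(a)] $Q$ has minimum degree at least $(1+\eps)t+\tau(H)$, or
\item[(b)] $Q$ has a vertex cover with at most $6t$ vertices, each of degree at least $20t$.
\end{itemize}
Then $G$ is $H$-minor-linked.
\end{lemma}

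\begin{proof}
Fix $X=V(H)\subseteq V(G)$ and write $\tau=\tau(H)$. Replace $(G,X)$ by the reduction from Lemma~\ref{transfer}. After increasing $C$, we have $|V(G)|\le Ct$. We will allow $X$ to acquire extra roots, which play no role in $H$. Write $s=|X|$ and $Z=V(G)\sm X$, and set $\eta=\eps/(20C)$ and $\beta=\eps^2/(200C)$.

\claim{1} We may assume that $s\le(1+\eps/10)t$, that $G[Z]=Q[Z]$, and that
\begin{itemize}
\item[(i)] $d_G(z)\ge d_Q(z)-\eps t/5$ for every $z\in Z$,
\item[(ii)] every root has at least $\beta t$ neighbors in $Z$, and
\item[(iii)] $|N(A)|>s+\eta|Z\sm A|$ for every nonempty $A\subsetneq Z$.
\end{itemize}

Repeatedly perform the first applicable one of the following three steps.

If (iii) fails, choose a nonempty $A\subsetneq Z$ minimizing $|N(A)|+\eta|A|$ and pass to $(G[N[A]],N(A))$. This is a reduction by Menger's theorem, and it is internally connected by the choice of $A$. If some $z\in Z$ has $d_G(z)\le d_Q(z)-\eps t/10$, add $z$ to $X$. If some root has fewer than $\beta t$ neighbors in $Z$, contract one of these neighbors into it. The last two steps preserve internal connectivity because (iii) holds when they are used.

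Steps of the first kind increase $s$ by at most $\eta Ct=\eps t/20$ in total. There are at most $Ct$ contractions, and each lowers fewer than $\beta t$ degrees in $Z$, by one each. Hence there are at most $10\beta Ct/\eps=\eps t/20$ steps of the second kind. Degrees in $Z$ therefore stay above $s+1$, so $Z$ never becomes empty. Every step shrinks $Z$, so the process ends, proving Claim 1.

\claim{2} There are $\xi>0$, independent of $t$, and $R\subseteq Z$ with $|R|\le\eps t/10$, such that $(G-R,X)$ is internally connected and the following holds. For every $X_0\subseteq V(H)$ with $|X_0|\le2\xi t$, there are disjoint connected sets $R_x\subseteq R$, $x\in X_0$, such that every root in $N_H[x]$ has a neighbor in $R_x$.

\medskip
Each vertex of $Z$ has at least $\eps t/2$ neighbors in $Z$, so (iii) implies that $G[Z]$ is $(\eta\eps t/2)$-connected. Thus any two of its vertices are joined by $\eta\eps t/4$ internally disjoint paths with at most $4C/(\eta\eps)$ internal vertices each. Put each vertex of $Z$ in $R$ independently with probability $\eta\beta/(2C)$. For some constant $\rho>0$, the following hold with high probability: $|R|<\eta\beta t$, every root has at least $\rho t$ neighbors in $R$, and any two vertices of $R$ are joined in $G[R]$ by $\rho t$ internally disjoint paths of bounded length.

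Let $A\subseteq Z\sm R$ be nonempty. If $|Z\sm A|\ge\beta t$, then $|N(A)\sm R|\ge s$ by (iii). Otherwise $X\subseteq N(A)$ by (ii). So $(G-R,X)$ is internally connected.

Construct the sets $R_x$ greedily. While fewer than $\rho t/2$ vertices are used, for any set of roots some unused vertex of $R$ is adjacent to at least a $\rho/(2C)$ fraction of them. So $O(\log(2+d_H(x)))$ unused vertices dominate $N_H[x]$, and we can connect them by unused paths of bounded length. By (S1) and concavity, the total number of vertices needed is $O(\xi t\log(2+\Delta/\xi))$. This is less than $\rho t/2$ for small $\xi$, proving Claim 2.

\medskip
By (S2), choose $X_1\subseteq V(H)$ with $|X_1|\le\xi t$ such that every component of $H-X_1$ has at most $c$ vertices. By Claim 2, it suffices to find disjoint rooted minors in $G-R$, avoiding all other roots, of all but $\xi t/c$ of these components.

Apply (T6) to $G-R$ with $\gamma=\eps/(20C)$ and with $\delta$ small in terms of $\gamma,\xi,c,C$. Let $n=|V(G-R)|$, so $t\le n\le Ct$. Apply Lemma~\ref{transfer} to $(G-R,X)$ and the subgraph $D$. We obtain an internally connected reduction $(D',X')$ with $D'\subseteq D$, where $D'$ contains every edge of $D$ that meets $Y=V(D')\sm X'$. Every $y\in Y$ has $d_{D'}(y)\ge d_Q(y)-2\eps t/5$. For the rest of the proof we work in $D'$. Let
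\[
\alpha=\frac{8M^2s}{\gamma\delta^2n^2}=O(1/t).
\]
For $v\in Y$, form a network from $D'-v$ by directing each edge both ways and deleting all arcs that enter $X'$ or leave $N(v)$. The sources are $X'$ and the sinks are $N(v)$. Vertices have capacity $1$ and arcs have capacity $\alpha$. Fix an acyclic maximum flow, and let $f_v(z)$ be its amount through $z$, with $f_v(v)=0$.

\claim{3} Each of these flows has value at least $s-3\delta n$. Moreover, there is a probability distribution $\lambda$ on $Y$ such that, for every $z\in Y$,
\begin{equation}\label{load}
\lambda_z\le\frac{2}{\eps t}\qquad\text{and}\qquad \tau\lambda_z+\sum_{v\in Y}\lambda_vf_v(z)\le1.
\end{equation}

By the max-flow min-cut theorem, the value is $|T|+\alpha e_D(A,B)$ for some partition $A,T,B$ of $V(D'-v)$ with $X'\cap B=N(v)\cap A=\emptyset$. Suppose it is less than $s$. Then $e_D(A,B)<\gamma\delta^2n^2/(8M^2)$, so $D$ has no edge between a part occupied by $A$ and a part occupied by $B$. Hence at most $3\delta n$ vertices of $A\cup B$ cover all edges between $A$ and $B$. Together with $T$, they separate $v$ from $X'$. Thus $|T|\ge s-3\delta n$.

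Let $u_v=\sum_{z\in Y}(1-f_v(z))$. We show that $u_v\ge\tau+\eps t/2$. In case (a), the vertices of $N(v)\cap Y$ carry at most $s-|N(v)\cap X'|$ units of flow, so $u_v\ge d_{D'}(v)-s\ge\tau+\eps t/2$. In case (b), $Y$ spans an edge and so contains a vertex of the cover; hence $|Y|\ge17t$. A flow path with $i$ vertices of the cover in $Y$ has at most $2i+1$ vertices in $Y$. So $\sum_{z\in Y}f_v(z)\le12t+s\le14t$, and $u_v\ge3t$.

Let $\lambda$ be a stationary distribution of the Markov chain on $Y$ that moves from $v$ to $z$ with probability $(1-f_v(z))/u_v$. Then $(\tau+\eps t/2)\lambda_z\le\sum_v\lambda_v(1-f_v(z))$, which gives \eqref{load} and proves Claim 3.

\medskip
Given $v$, define a random walk $P_x$ from each root $x$. With probability $1-f_v(x)$ it \emph{fails} at once. Otherwise it follows arcs with probabilities proportional to their flow until it reaches $N(v)$. It also stops and fails if it enters a vertex $z$ with $f_v(z)<\delta$, or if it needs more than $\ell=C/\delta$ vertices. The expected number of walks visiting $z$ is at most $f_v(z)$. The expected number of failures is therefore at most $3\delta n+\delta n+n/\ell\le5\delta Ct$. Each step enters any given vertex with conditional probability at most $\alpha/\delta$.

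For each component $I$ of $H-X_1$ we perform the following experiment, a form of dependent random choice \cite{FS}. Choose $v$ according to $\lambda$, and run the walks $P_x$, $x\in V(I)$, independently. Abort if one fails. Otherwise let $\mathbf y=(y_x)$ be the tuple of their ends, and let $j$ be the number of $x$ with $y_x\ne x$. Abort if the probability of obtaining this tuple is less than $\delta n^{-j}$; such tuples have total probability at most $2^c\delta$. For every other tuple and every $z\in Y$,
\[
\Pr(v=z\mid\mathbf y)\le\frac{\lambda_z(\ell\alpha/\delta)^j}{\delta n^{-j}}=O(1/t).
\]
Now draw $\tau(I)$ vertices independently from the conditional distribution of $v$ given $\mathbf y$. Each of them is adjacent to every $y_x$, and each equals $z$ with unconditional probability at most $\lambda_z$. Abort if a vertex is repeated among the walks and the drawn vertices. Otherwise, add one drawn vertex to $P_x$ for each $x$ in a minimum vertex cover of $I$. The result is a rooted $I$-minor.

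Form a hypergraph whose vertices are the elements of $Y$ and the components of $H-X_1$. Each successful outcome gives an edge, consisting of $I$ and the vertices of $Y$ used, and the weight of an edge is its probability. Edges have bounded size. Since $\sum_I\tau(I)\le\tau$, inequality \eqref{load} shows that each $z\in Y$ appears at most once in expectation over all the experiments. So the weight at each vertex is at most $1$.

Reveal $v$, then the walks one step at a time, and then the drawn vertices. After $v$, each new vertex equals any prescribed vertex with conditional probability $O(1/t)$. Hence a repetition has probability $O(1/t)$, and the weight at each pair of vertices of the hypergraph is $O(1/t)$. The expected number of aborted experiments is at most $(5C+2^c)\delta t+O(1)$. By (T5), some matching covers all but $(5C+2^c+2)\delta t\le\xi t/c$ components, as required.
\end{proof}

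\section{Structure of large counterexamples}\label{sec3}

For the rest of the paper, fix $\mathcal F$ and $\eps$; we may assume that $\eps\le1/10$. Let $H\in\mathcal F$ have $t$ vertices, with $t$ large. Let $G$ be a $(1+\eps)t$-connected graph with $X=V(H)\subseteq V(G)$, and suppose that $G$ has no rooted $H$-minor. We will show that $|V(G)|\le Ct$ for a constant $C$. This proves case (2) of Theorem~\ref{main}, and case (1) then follows from Lemma~\ref{dense}(a) with $Q=G$.

The next two lemmas use contraction arguments that go back to Mader \cite{Ma68} and Thomason \cite{Th}.

\begin{lemma}\label{sparse}
Every minor of $G$ has density less than $3t$.
\end{lemma}

\begin{proof}
A minimal minor of density at least $3t$ has density exactly $3t$ and no isolated vertex, and each of its edges lies in at least $3t$ triangles. The neighborhood of a vertex of degree at most $6t$ thus induces a graph of minimum degree at least $3t$. This contradicts Lemma~\ref{dense}(a).
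\end{proof}

\begin{lemma}\label{hub}
Let $\Lambda=10^6/\eps^2$. If $Y,B\subseteq V(G)$ are disjoint and every vertex of $Y$ has at least $(1+\eps/2)t$ neighbors in $B$, then $|Y|\le\Lambda|B|$.
\end{lemma}

\begin{proof}
Suppose not. Let $q=\eps t/20$ and $B_y=N(y)\cap B$. Start with the edgeless graph $J$ on $B$. While there are an unused $y\in Y$ and a vertex $b\in B_y$ that is nonadjacent in $J$ to at least $q$ other vertices of $B_y$, contract $y$ into $b$ and add the resulting edges to $J$. As $J$ is a minor of $G$, Lemma~\ref{sparse} shows that at most $3t|B|/q\le|Y|/2$ vertices of $Y$ get used. It also gives an ordering of $B$ in which each vertex has at most $6t$ later neighbors in $J$.

Some $b\in B$ is among the first $q$ vertices of $B_y$ for at least $q|Y|/(2|B|)\ge2000t/\eps$ unused vertices $y$. Let $Y'$ consist of $2000t/\eps$ of them, and let $B'$ be the set of later neighbors of $b$. Each $y\in Y'$ has at least $|B_y|-2q\ge(1+0.4\eps)t$ neighbors in $B'$.

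In the bipartite graph between $Y'$ and $B'$, repeatedly delete vertices of $B'$ of degree less than $20t$ and vertices of $Y'$ of degree less than $(1+0.3\eps)t$. Deletions of the first kind remove at most $120t^2$ edges, so at most $1200t/\eps$ vertices of $Y'$ are deleted. The remaining graph contradicts Lemma~\ref{dense}(b), applied with $0.3\eps$ in place of $\eps$.
\end{proof}

For $Q\subseteq V(G)$, let $\partial Q$ be the set of vertices of $Q$ with a neighbor outside $Q$. The next proof combines the extraction of an expander, as in \cite{KSz}, with ball growing, as in \cite{PRS}.

\begin{lemma}\label{boundary}
For every $K\ge2$ there is $C=C(K,\eps)$ such that some nonempty $Q\subseteq V(G)$ satisfies $|Q|\le Ct$ and $|\partial Q|\le|Q|/K$.
\end{lemma}

\begin{proof}
Let $h(x)=K^{-1}\min\{1,(t/x)^{1/100}\}$. Choose a minimal nonempty $Q$ with $|\partial Q|\le h(|Q|)|Q|$; the set $V(G)$ is a candidate. Let $n=|Q|$, $\mu=n/t$ and $\varphi=\mu^{-1/50}$. We derive a contradiction if $\mu$ is large in terms of $K$ and $\eps$.

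\claim{1} Every $S\subseteq Q$ with $|S|\le n/2$ has at least $\varphi|S|$ neighbors in $Q\sm S$.

\medskip
Let $T=N(S)\cap Q$. We may assume that $S\neq\emptyset$ and $|T|\le|S|/2$. The proper subsets $Q_1=S\cup T$ and $Q_2=Q\sm S$ satisfy $|\partial Q_1|+|\partial Q_2|\le|\partial Q|+2|T|$. By the minimality of $Q$,
\[
2|T|>h(3n/4)|S|+h(n)(n-|S|)-h(n)n=\bigl(h(3n/4)-h(n)\bigr)|S|\ge2\varphi|S|.
\]
This proves Claim 1.

By Lemma~\ref{sparse}, $G$ has no $K_{6t+1}$-minor. So (T3) and Claim 1 give $\varphi n/6\le(6t+1)^{3/2}n^{1/2}$, and hence $\mu\le t^3$.

\claim{2} If $A\subseteq Q$ and $|A|\le n/(5\Lambda)$, then some vertex of $Q\sm A$ has at least $\eps t/2$ neighbors in $Q\sm A$.

\medskip
Otherwise each of the at least $n/4$ vertices of $Q\sm(A\cup\partial Q)$ has at least $(1+\eps/2)t$ neighbors in $A$, contrary to Lemma~\ref{hub}.

\claim{3} If $U\subseteq Q$ and $|U|\le20t\mu^{0.8}$, then some ball of radius at most $\mu^{0.05}$ in $G[Q\sm U]$ contains all but at most $t\mu^{0.9}$ vertices of $Q$.

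\medskip
Work in $G[Q\sm U]$. By Claim 1, every set $S$ with $t\mu^{0.85}\le|S|\le n/2$ has at least $\varphi|S|/2$ neighbors. By Claim 2, we can greedily choose at most $2\mu/\eps$ centers whose balls of radius $1$ cover at least $n/(10\Lambda)$ vertices. Keep the half of the centers that covers more vertices, and increase the radius by $O(1/\varphi)$ until at least $n/(10\Lambda)$ vertices are covered again. After $O(\log\mu)$ rounds one center remains, and its ball grows beyond $n/2$ vertices in $O(1/\varphi)$ further steps. From then on, let $S_r$ be the complement of the ball of radius $r$. Since $N[S_{r+1}]\subseteq S_r$, we have $|S_r|\ge(1+\varphi/2)|S_{r+1}|$ as long as $|S_{r+1}|\ge t\mu^{0.85}$. So radius $O(\varphi^{-1}\log\mu)$ suffices, proving Claim 3.

\medskip
We now construct disjoint connected sets $B_1,\dots,B_{20t}\subseteq Q$, each of size at most $\mu^{0.8}$. With $B_i$ we choose a set $A_i\subseteq Q$ of $t\mu^{0.7}$ vertices, each having a neighbor in $B_i$.

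At step $i$, let $S$ be the ball given by Claim 3 for $U=\bigcup_{j<i}B_j$. Call a vertex \emph{full} if it lies in at least $200\Lambda t\mu^{-0.3}$ of the sets $A_j$, $j<i$. At most $n/(10\Lambda)$ vertices are full. By Claim 2, we can greedily choose at most $2\mu^{0.7}/\eps+1$ vertices of $S$ whose neighborhoods contain a set $A_i$ of the required size with no full vertex. Since $t\mu^{-0.3}\ge1$, this rule keeps every vertex in at most $201\Lambda t\mu^{-0.3}$ of the sets $A_j$.

It follows that $\sum_{j<i}|A_j\sm S|\le201\Lambda t^2\mu^{0.6}$. So $|A_j\cap S|\ge t\mu^{0.7}/2$ for all but at most $t$ indices $j<i$. A random choice of $4\mu^{0.3}$ vertices of $S$ meets each such $A_j$ with probability at least $1/2$; fix a choice that meets at least half of them. Obtain $B_i$ by joining all vertices chosen in this step to the center of $S$ by shortest paths. Then $|B_i|\le\mu^{0.8}$, and $B_i$ is adjacent to at least $(i-1-t)/2$ earlier sets.

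The sets $B_i$ form a minor with $20t$ vertices and more than $60t^2$ edges, contradicting Lemma~\ref{sparse}.
\end{proof}

We now fix constants satisfying
\[
1/t\ll\delta\ll\gamma\ll1/C\ll1/K\ll1/m\ll\sigma\ll p\ll\eps,\ 1/(1+\Delta),
\]
where each is sufficiently small in terms of those to its right, and $m$ is an integer. Let $\theta=10/(K\eps)$. Assume for a contradiction that $|V(G)|>Ct$.

\begin{lemma}\label{piece}
There is a nonempty $Z_0\subseteq V(G)\sm X$ with $|N[Z_0]|\le Ct$ such that the following hold. Here $W_0=N(Z_0)$, and $G_0$ is the graph on $Z_0\cup W_0$ formed by the edges that meet $Z_0$.
\begin{itemize}
\item[(1)] $|Z_0|\ge K\eps|W_0|/3$.
\item[(2)] Each $w\in W_0$ can be assigned a neighbor $z(w)\in Z_0$ so that no vertex is assigned more than twice.
\item[(3)] Any two nonadjacent vertices of $Z_0$ are joined by $\eps t/6$ internally disjoint paths in $G_0-X$.
\end{itemize}
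\end{lemma}

\begin{proof}
Take $Q$ from Lemma~\ref{boundary}, applied with $2K+2$. As $Q\ne V(G)$, we have $|\partial Q|\ge t$. So $A=Q\sm(\partial Q\cup X)$ satisfies $|A|\ge K|N(A)|$. Let $\kappa_0=(1+\eps/2)t$, and let $Z_0$ be a minimal nonempty subset of $A$ with
\[
|Z_0|\ge K(|N(Z_0)|-\kappa_0).
\]
Since $|W_0|\ge(1+\eps)t$, (1) holds.

If (2) fails, then by Hall's theorem some $S\subseteq W_0$ has a neighborhood $T$ in $Z_0$ with $|T|<|S|/2$. Then $Z_0\sm T$ is nonempty and has at most $|W_0|-|T|$ neighbors, contradicting minimality.

For (3), suppose $T$ separates two vertices of $Z_0$ in $G_0-X$. Then $Z_0\sm T$ splits into nonempty sets $A_1,A_2$ with $N(A_i)\subseteq W_0\cup T$ and $N(A_1)\cap N(A_2)\subseteq X\cup T$. By minimality,
\[
|Z_0|-|T|\le|A_1|+|A_2|<K(|W_0|+t+2|T|-2\kappa_0)\le|Z_0|+K(2|T|-\eps t/2).
\]
So $|T|>\eps t/6$, and Menger's theorem applies.
\end{proof}

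From now on, let $n=|V(G_0)|$, and let $D$ and $V_0,V_1,\dots$ be given by (T6) applied to $G_0$.

We will describe cuts by a bounded number of labelings. Let $A,B\subseteq V(G)$ be disjoint with $e_D(A,B)=0$. The \emph{labeling of $(A,B)$} gives all vertices of a part $V_i$ the label $\la$ if only $A$ occupies $V_i$, the label $\lb$ if only $B$ does, the label $*$ if both do, and the label $0$ if neither does. Vertices outside $G_0$ get the label $*$. At most $4^M$ labelings arise in this way. A vertex is \emph{mislabeled} if it lies in $A$ and has label $\lb$ or $0$, or lies in $B$ and has label $\la$ or $0$. By (T6),
\begin{itemize}
\item[(L1)] no edge of $D$ joins a vertex labeled $\la$ or $*$ to a vertex labeled $\lb$ or $*$, and
\item[(L2)] at most $3\delta n$ vertices are mislabeled.
\end{itemize}

\begin{lemma}\label{reservoir}
There are disjoint sets $R_0\subseteq V(G_0)\sm X$ and $R_1\subseteq Z_0$ with the following properties.
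\begin{itemize}
\item[(R1)] Every vertex of $Z_0$ has at least $(1+0.9\eps)t$ neighbors in $D$ outside $R_0\cup R_1\cup V_0$.
\item[(R2)] $|R_1|>|W_0|$, and $|R_1\cap V_i|\le2\theta|Z_0\cap V_i|+\delta|V_i|$ for all $i\ge1$.
\item[(R3)] Every vertex with at least $\sigma^2t$ neighbors in $Z_0$ has at least $\sigma^3t$ neighbors in $R_0\cap Z_0$.
\item[(R4)] $G[R_0\cap Z_0]$ has a $p^2t$-connected subgraph $J_0$.
\item[(R5)] If $|T|\le p^4t$, then any $y,y'\in Z_0\sm T$ are joined by a path with interior in $R_0\sm T$.
\item[(R6)] If $y\in Z_0$ and $y'\in X$, then no set of fewer than $t$ other vertices separates $y$ from $y'$ in $G-((R_0\cup R_1)\sm\{y\})$.
\end{itemize}
\end{lemma}

\begin{proof}
Treating different vertices independently, put each vertex of $V(G_0)\sm X$ in $R_0$ with probability $p$, and each vertex of $Z_0$ in $R_1$ with probability $\theta$, never in both. We show that each property holds with high probability.

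Properties (R1)--(R3) follow from Chernoff's bound and Lemma~\ref{piece}(1). By Lemma~\ref{hub}, at most $\Lambda|W_0|\le|Z_0|/2$ vertices of $Z_0$ have fewer than $\eps t/2$ neighbors in $Z_0$. So $G[Z_0]$ has density at least $\eps t/8$, and with high probability $G[R_0\cap Z_0]$ has density at least $p\eps t/16$. Now (T1) gives (R4).

For (R5) and (R6), fix nonadjacent $y,y'$ and a labeling, and change the labels of $y$ and $y'$ to $\la$ and $\lb$, respectively. A \emph{witness} is a vertex labeled $0$, or a path from a vertex labeled $\la$ to a vertex labeled $\lb$. Witnesses are called \emph{disjoint} if they are disjoint outside $\{y,y'\}$.

Suppose $S\sm T=A\cup B$, where $A\ni y$ and $B\ni y'$ are disjoint and $e_G(A,B)=0$. For the labeling of $(A,B)$, every witness inside $S$ contains a vertex of $T$ or a mislabeled vertex, other than $y,y'$. By (L2),
\begin{equation}\label{wit}
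\text{$S$ contains at most $|T|+3\delta n$ disjoint witnesses.}
\end{equation}
For each choice of $y,y'$ and the labeling, we will fix a family of disjoint witnesses that does not depend on $R_0,R_1$. There are $O(t^2)$ choices, so Chernoff's bound applies to all the families at once. Note that if some vertex of $Z_0$ is labeled $*$, then by (L1) its neighbors in $D$ give $(1+0.9\eps)t$ one-vertex witnesses.

For (R5), we choose $\eps t/6$ disjoint witnesses in $G_0-X$ with at most three vertices each. If a vertex of $Z_0$ is labeled $*$, we use its neighbors. Otherwise we take a minimal witness in each path from Lemma~\ref{piece}(3). Its internal vertices are labeled $*$, so they lie in $W_0$, which is independent in $G_0$. With high probability, at least $p^3\eps t/12>p^4t+3\delta n$ of the witnesses lie in $S=R_0\cup\{y,y'\}$. Thus \eqref{wit} gives (R5).

For (R6), we choose $q=(1+0.9\eps)t$ disjoint witnesses with at most $10t$ vertices in $G_0$ in total. Again we may assume that no vertex of $Z_0$ is labeled $*$. There are $q$ disjoint witnesses by the connectivity of $G$; take them with the smallest total number of vertices. All their internal vertices are labeled $*$, so they contain at most $2q$ vertices of $Z_0$.

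Suppose $w\in W_0$ lies on a witness, at distance at least two from both ends. Then $z(w)$ equals $y$ or lies on one of the witnesses. Indeed, otherwise we could shorten the witness through $w$, either by replacing it with $z(w)$ or by rerouting one end along $wz(w)$. So there are at most $4q+2$ such vertices $w$, and the witnesses have at most $8q+2\le10t$ vertices in $G_0$. With high probability, at most $30pt$ of these vertices lie in $R_0\cup R_1$. Since $q-30pt-3\delta n>t$, \eqref{wit} gives (R6).
\end{proof}

\section{Routing the roots}\label{sec4}

In this section we finish the proof of Theorem~\ref{main}. We would like to split part of $G_0$ into $m$ random classes, each inheriting a $1/m$ share of the connectivity. Independent sampling does not achieve this, since a class keeps only a $1/m^2$ share of a matching (see \cite{CGK}). We therefore first delete edges until the needed edges outside $D$ form almost a forest, whose pieces can be sampled as units. The function $g$ below is designed so that many vertices remain well connected to the roots after these deletions.

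For $R\subseteq R_1$, a subgraph $L$ of $G-R_0$ and a nonempty set $A\subseteq Z_0\cap V(L)$, define
\[
g_L(A)=|N_L[A]\sm R|-|A|.
\]
This is a submodular function of $A$. Consider its minimum for $L=G-R_0$. When $R=\emptyset$, the minimum is at least $t$, by (R6). When $R=R_1$, it is at most $|W_0|-|R_1|<0$, as $A=Z_0\sm R_0$ shows. Adding a vertex to $R$ changes it by at most one. So we can fix $R$ such that the minimum equals
\[
\kappa=(1-\sigma)t.
\]
Let $Z$ be a set attaining the minimum, and let $W=N(Z)\sm(R_0\cup R)$. Then
\begin{equation}\label{tight}
|W|=\kappa+|Z\cap R|.
\end{equation}
By (R6) and Menger's theorem, $G-(R_0\cup R\cup Z)$ has $t$ disjoint paths from $X$ to $W$, each meeting $W$ only in its last vertex. Let $X'\subseteq W$ be the set of their ends. We add each path to the branch set of its root, and from now on identify $V(H)$ with $X'$. It suffices to find a rooted $H$-minor in $G[Z\cup W\cup R_0]$.

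Let $P$ be the set of vertices of $X'$ with fewer than $\sigma^2t$ neighbors in $Z$. Let $E_0$ be the set of vertices of $Z$ with at least $\eps t/10$ neighbors in $P$; thus $|E_0|\le10\sigma^2t/\eps$. An edge of $G[Z\cup W]$ is \emph{permanent} if it meets $E_0$, or if it belongs to $D$ and avoids $P$. By (R1),
\begin{equation}\label{perm}
\text{each vertex of $Z$ has at least $(1+0.8\eps)t$ permanent edges to vertices outside $R$.}
\end{equation}
Let $L$ be an edge-minimal spanning subgraph of $G[Z\cup W]$ that contains all permanent edges and satisfies
\begin{equation}\label{req}
g_L(A)\ge\kappa\quad\text{for every nonempty }A\subseteq Z.
\end{equation}
Let $F$ be the spanning subgraph formed by the edges of $L$ that are not permanent. By minimality, every edge of $F$ meets $Z$. The next lemma is in the spirit of Mader's theorem on cycles of critical edges \cite{Ma72b}.

\begin{lemma}\label{forest}
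Every component of $F$ contains at most one cycle and at most one vertex of $W$.
\end{lemma}

\begin{proof}
Call $A\subseteq Z$ \emph{tight} if $g_L(A)=\kappa$. By minimality, each edge of $F$ can be written as $uy$, where $y$ lies in a tight set $A$, $u\notin A\cup R$, and $y$ is the only neighbor of $u$ in $A$ in the graph $L$. Direct this edge from $u$ to $y$. No edge is directed into $W$, so it suffices to show that all in-degrees are at most one.

Suppose $uy$ and $u'y$ are both directed into $y$, with tight sets $A$ and $A'$. By submodularity and \eqref{req}, $I=A\cap A'$ is tight. By \eqref{perm}, $I\ne\{y\}$. Deleting $y$ from $I$ removes both $u$ and $u'$ from its closed neighborhood. Hence $g_L(I\sm\{y\})\le\kappa-1$, a contradiction.
\end{proof}

In the next two lemmas, all neighborhoods are taken in $L$. Call a set $A\subseteq V(L)\sm X'$ \emph{bad} if it meets $Z$ and $|N(A)|<(1-2\sigma)t$. A vertex $v\in Z$ is \emph{good} if it lies in no bad set. By Menger's theorem, $L$ then has $(1-2\sigma)t$ paths from $v$ to $X'$ that are disjoint apart from $v$.

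\begin{lemma}\label{good}
There are sets $O\subseteq Z$ and $\Gamma\subseteq V(L)\sm O$ such that $X'\cup N(O)\subseteq\Gamma$, $|O|\ge\sqrt K\,|\Gamma|$, and all but at most $5|\Gamma|/\sigma$ vertices of $O$ are good.
\end{lemma}

\begin{proof}
Choose disjoint bad sets $A_1,\dots,A_r$ (possibly $r=0$) whose union contains as many vertices of $Z$ as possible. Let
\[
O=Z\sm\bigcup_iN[A_i],\qquad W'=W\sm\bigcup_iA_i,\qquad \Gamma=W'\cup\bigcup_iN(A_i).
\]
Then $X'\subseteq W'$ and $N(O)\subseteq\Gamma$.

\claim{1} $|O|\ge\sqrt K\,|\Gamma|$.

\medskip
By \eqref{req}, $\kappa\le g_L(A_i\cap Z)\le|N(A_i)|+|A_i\cap W|-|N[A_i]\cap R|$. So $|N[A_i]\cap R|\le|A_i\cap W|-\sigma t$. Summing over $i$, and using \eqref{tight} and $|W'|\ge t$, we get
\[
|O\cap R|\ge|W'|-\kappa+r\sigma t\ge\sigma(|W'|+rt)\ge\sigma|\Gamma|.
\]
Let $Y$ be the set of vertices of $Z_0$ in the parts occupied by $O\cap R$. By (R2), $|O\cap R|\le2\theta|Y|+3\delta n$. So $|Y|\ge\sigma|\Gamma|/(4\theta)=\sigma\eps K|\Gamma|/40$.

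Let $B=O\cup\Gamma$. Since $P\subseteq\Gamma$, every edge of $D$ that meets $O$ has its other end in $B\cup R_0\cup R_1$. So if $D$ joins a part $V_j$, $j\ge1$, to a part occupied by $O\cap R$, then by (T6) fewer than $\delta|V_j|$ vertices of $V_j$ lie outside $B\cup R_0\cup R_1$. By (R1), every vertex of $Y$ is thus adjacent in $G$ to at least $(1+0.9\eps)t-\delta n$ vertices of $B$. Lemma~\ref{hub} gives $|Y|\le(\Lambda+1)|B|$, and Claim 1 follows as $K$ is large.

\medskip
For any sets $A,A'$ we have $N(A\sm N[A'])\subseteq(N(A)\sm A')\cup(A\cap N(A'))$. Adding the symmetric bound gives
\begin{equation}\label{posi}
|N(A\sm N[A'])|+|N(A'\sm N[A])|\le|N(A)|+|N(A')|.
\end{equation}

\claim{2} Every bad set $A$ has at most $t$ vertices in $O$.

\medskip
Suppose not. Among the subsets of $V(L)\sm X'$ containing $A\cap O$, choose $A'$ with $|N(A')|$ minimum; it is bad. Each $A'\sm N[A_i]$ also contains $A\cap O$. So \eqref{posi} gives $|N(A_i\sm N[A'])|\le|N(A_i)|$. Hence $A'$ and those sets $A_i\sm N[A']$ that meet $Z$ are disjoint bad sets. Compared with the old family, they gain more than $t$ vertices of $Z$ and lose only vertices of $N(A')$. This contradiction proves Claim 2.

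\medskip
For each $v\in O$ that is not good, choose a bad set $A_v\ni v$ with $|N(A_v)|$ minimum and, subject to this, $A_v$ minimal. Suppose $u\notin N[A_v]$ and $v\notin N[A_u]$. Then \eqref{posi} and the choice of the two sets force $A_v\sm N[A_u]=A_v$, so $A_u\cap A_v=\emptyset$. By Claim 2, $|N[A_v]\cap O|\le2t$ for each $v$. Counting pairs, we see that no vertex lies in more than $4t+1$ of the sets $A_v$.

On the other hand, $N(A_v\cap O)\subseteq N(A_v)\cup(A_v\cap\Gamma)$, and $|N(A_v\cap O)|\ge\kappa$ by \eqref{req}. So each $A_v$ contains at least $\sigma t$ vertices of $\Gamma$. Hence there are at most $5|\Gamma|/\sigma$ such vertices $v$.
\end{proof}

\begin{lemma}\label{match}
$L$ has a matching $\{xx^+:x\in X'\}$ with every $x^+$ in $Z$.
\end{lemma}

\begin{proof}
Let $S\subseteq X'$ and $T=N(S)\cap Z$. If $T=Z$, then $|T|\ge t$ by Lemma~\ref{good}. Otherwise \eqref{tight} and \eqref{req} give $\kappa\le g_L(Z\sm T)\le\kappa-|S|+|T|$. So Hall's condition holds.
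\end{proof}

By Lemma~\ref{forest}, there is a set $E_1$ of at most $2\delta n$ vertices such that every component of $F-E_1$ has at most $1/\delta$ vertices. (Delete a vertex from the cycle of each larger component. Then root the trees, and repeatedly delete a lowest vertex whose subtree has more than $1/\delta$ vertices.) Let $E$ consist of $E_0\cup E_1$ and both ends of every edge $xx^+$ that meets $E_0\cup E_1$. Then $|E|\le\sigma t$.

\begin{lemma}\label{spots}
For some $C_1=C_1(\eps)$, the graph $L$ has disjoint subgraphs $Q_1,\dots,Q_m$, each with at most $C_1t$ vertices and density at least $t/C_1$, all of whose vertices are good and lie outside $E\cup\{x^+:x\in X'\}$.
\end{lemma}

\begin{proof}
Suppose fewer than $m$ of them have been found. Let $U$ be the set of good vertices of $O$ that lie outside these subgraphs and outside $E\cup\{x^+:x\in X'\}$. Let $B=(O\cup\Gamma)\sm U$. By Lemma~\ref{good}, $|B|\le(8/\sigma+mC_1)|\Gamma|$ and $|U|\ge2\Lambda|B|$. By \eqref{perm} and Lemma~\ref{hub}, at least half of the vertices of $L[U]$ have degree at least $\eps t/4$. So $L[U]$ has density at least $\eps t/16$. Lemma~\ref{sparse} and (T4) with $d'=3t$ give the next subgraph.
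\end{proof}

By (S2), choose $X_0\subseteq X'$ with $|X_0|\le\sigma t/m$ such that the components of $H-X_0$ have bounded order. Make the following independent random choices.
\begin{itemize}
\item Give each component of $H-X_0$, and each vertex of $X_0$, a uniformly random color from $\{1,\dots,m\}$.
\item Give a uniformly random color to each component of $F-E$ that avoids $X'$. Every other component contains exactly one root, by Lemma~\ref{forest}, and takes the color of that root.
\item Put each vertex of $Q_j$ in a set $S_j$ with probability $\sigma$.
\end{itemize}
Let $U_j$ be the set of vertices of color $j$ in $V(L)\sm(E\cup S_1\cup\dots\cup S_m)$. Each choice affects a bounded number of vertices. So for any fixed family of disjoint sets, the number of its members contained in $U_j$ is within $o(t)$ of its expectation with high probability, by McDiarmid's inequality. We use this for a bounded number of families.

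With high probability, at most $2t/m$ roots have color $j$, and $Q_j[S_j]$ has density at least $\sigma t/(2C_1)$. By (T1), $Q_j[S_j]$ then has a $(\sigma t/(4C_1))$-connected subgraph $J_j$. By the choice of $m$,
\begin{equation}\label{router}
\frac{\sigma t}{4C_1}\ge\frac{30(1+\Delta)t}{m}.
\end{equation}

\begin{lemma}\label{classes}
With high probability, the following hold for every $j$.
\begin{itemize}
\item[(1)] $L[U_j\cup V(J_j)]$ has $(1-8\sigma)t/m$ disjoint paths from $X'\cap U_j$ to $J_j$.
\item[(2)] $L[U_j]$ has a matching $M_j$ between $X'\cap U_j$ and $Z$ that misses at most $4\delta n$ vertices of $X'\cap U_j$, none of them in $P$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), consider a labeling in which some good vertex $v\notin E$ has label $\la$ or $*$, and change the labels on $P$ to $*$. Here a \emph{witness} is a vertex labeled $0$, or a path in $L$ from a vertex labeled $\la$ to a vertex that is labeled $\lb$ or lies in $X'$. We claim that $L-E$ has $(1-4\sigma)t$ disjoint witnesses, each with at most three vertices and each inside one component of $F-E$.

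If some vertex of $Z\sm E$ is labeled $*$, then its permanent edges lead to enough vertices labeled $0$, by (L1) and \eqref{perm}. So assume that all vertices of $L-E$ labeled $*$ lie in $W$. They are pairwise nonadjacent in $L$, by (L1) and because every edge of $F$ meets $Z$. Also $v$ is labeled $\la$.

Take $(1-2\sigma)t$ paths from $v$ to $X'$ that are disjoint apart from $v$. Discard those that meet $E$, and the at most $1/\delta$ others that begin with an edge of $F$. Delete $v$ from the remaining paths. By (L1), each now starts at a vertex labeled $\la$ or $0$, so it contains a minimal witness. The internal vertices of this witness are labeled $*$, so it has at most three vertices. Each of its edges joins a vertex labeled $\la$ or $*$ to a vertex labeled $\lb$ or $*$. Such an edge is not permanent, by (L1), and so lies in $F$. This proves the claim.

Fix such a family for each labeling. Each member lies in $U_j$ with probability at least $(1-\sigma)^3/m$. So with high probability, at least $(1-7\sigma)t/m$ members of each family lie in $U_j$.

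Suppose (1) fails. By Menger's theorem, $U_j\cup V(J_j)$ has a partition $A,T,B$ with $e_L(A,B)=0$, $V(J_j)\cap B=X'\cap A=\emptyset$ and $|T|<(1-8\sigma)t/m$. There is no edge of $D$ between $A\sm P$ and $B\sm P$, so this pair has a labeling. By \eqref{router} and (L2), some vertex of $J_j-T$ is not mislabeled. This vertex is good, lies outside $E$, and has label $\la$ or $*$; so we fixed a family for this labeling. Each witness inside $U_j$ contains a vertex of $T$ or a mislabeled vertex. Hence $|T|\ge(1-7\sigma)t/m-3\delta n$, a contradiction.

For (2), let $X_D$ be the set of $x\in X'\sm E$ with $xx^+\notin E(F)$, and let $X_D^+=\{x^+:x\in X_D\}$. For $x\in X_D$ we have $xx^+\in E(D)$ and $x\notin P$. For every other root $x\in U_j$ we have $x^+\in U_j$, and we put $xx^+$ in $M_j$.

For a labeling, consider the vertices of $X_D$ labeled $\la$ or $*$ together with the vertices of $X_D^+$ labeled $\lb$ or $*$. By (L1), there are at most $|X_D|$ of them. With high probability, $U_j$ contains at most $|X_D|/m+o(t)$ of them, for every labeling. Now consider the bipartite subgraph of $D$ between $X_D\cap U_j$ and $X_D^+\cap U_j$, which is contained in $L$. By (L2), its independent sets have size at most $|X_D|/m+3\delta n+o(t)$. Each side has $|X_D|/m+o(t)$ vertices. By K\H{o}nig's theorem, it has a matching that misses at most $4\delta n$ roots, and we add this matching to $M_j$.
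\end{proof}

Fix an outcome with all these properties.

\begin{lemma}\label{paths}
$L$ has disjoint paths $P_x$, $x\in X'$, with $P_x$ starting at $x$, such that the following hold. For all but at most $8\sigma t$ roots $x$, the path $P_x$ ends in $J_j$, where $j$ is the color of $x$. No other vertex of the paths lies in $J_1\cup\dots\cup J_m$. At most $4m\delta n$ of the paths avoid $Z$, and these do not start in $P$.
\end{lemma}

\begin{proof}
For $x\in X'\cap E$, let $P_x=xx^+$. For each $j$, consider families of disjoint, possibly trivial, paths in $L[U_j\cup V(J_j)]$, one from each root in $U_j$. We require that at least $(1-8\sigma)t/m$ of them end in $J_j$ and that none of their other vertices lies in $J_j$. Such a family exists by Lemma~\ref{classes}(1). Choose one in which as many paths as possible begin with an edge of $M_j$.

Suppose $xz\in M_j$, and $P_x$ neither ends in $J_j$ nor begins with $xz$. Replace $P_x$ by $xz$, followed by the part after $z$ of the path containing $z$, if there is one. If that path belongs to another root, truncate it just before $z$. The number of paths ending in $J_j$ is unchanged, and one more path begins with an edge of $M_j$, a contradiction. So $P_x$ meets $Z$ whenever $M_j$ covers $x$, and the lemma follows from Lemma~\ref{classes}(2).
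\end{proof}

It remains to assemble the minor. Call a root \emph{stray} if its path does not end in any $J_j$. Let $H_j$ be the subgraph of $H$ induced by $X_0$ and the roots of color $j$. Then $H=H_1\cup\dots\cup H_m$ and $|V(H_j)|\le3t/m$.

Assign distinct vertices $x_j\in V(J_j)$ to the vertices $x$ of $H_j$, where $x_j$ is the end of $P_x$ whenever $P_x$ ends in $J_j$. By (S1), \eqref{router} and (T2), $J_j$ has an $H_j$-minor rooted at these vertices. We must still join $P_x$ to every $x_j$ that is not on it. This concerns only stray roots and roots in $X_0$.

For each such root $x$, its \emph{ports} are the vertices $x_j$ not on $P_x$, together with one vertex of $P_x$. That vertex is chosen in $Z$ if possible, and is $x$ itself otherwise. The set $\Pi$ of all ports has at most $16\sigma t+(m+1)|X_0|\le18\sigma t$ elements.

We claim that $G[\Pi\cup R_0]$ has $|\Pi|$ disjoint paths from $\Pi$ to $J_0$. Otherwise some set $T$ with $|T|<|\Pi|\le p^4t$ meets all paths from $\Pi$ to $J_0$ in this graph. By (R4), $J_0-T$ is nonempty. So by (R5), $T$ contains every port in $Z$. By Lemma~\ref{paths}, it follows that $|T\cap R_0|<4m\delta n<\sigma^3t$, and that some port outside $T$ is a root not in $P$. By (R3), this port has a neighbor in $(R_0\cap Z_0)\sm T$. By (R5), that neighbor is joined to $J_0-T$ within $R_0\sm T$, a contradiction.

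Take these paths so that they meet $J_0$ only in their last vertices. Since $360\sigma\le p^2$, we can apply (T2) in $J_0$ to a star forest. This gives disjoint connected subgraphs of $J_0$, one for each root with ports, containing the ends of the paths from its ports.

For each root $x$, let $B_x$ be the union of $V(P_x)$, the branch sets of the vertices $x_j$ in the graphs $J_j$, the paths from the ports of $x$, and the subgraph of $J_0$ that joins them. The sets $B_x$ are disjoint and connected, and every edge of $H$ is realized in some $J_j$. So they form a rooted $H$-minor in $G[Z\cup W\cup R_0]$, which extends along the paths from $X$ to $X'$ to a rooted $H$-minor in $G$. This contradiction shows that $|V(G)|\le Ct$ and proves Theorem~\ref{main}. \qed

\end{document}
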